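\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SLC}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\PSLC}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Birational parametrization of representations]{Birational parametrization of $\PSLC$-representations of surface groups}
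\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cover the whole $\PSLC$-character variety of a compact oriented surface of negative Euler characteristic by Zariski open subsets of three explicit varieties.
In particular, the liftable and the non-liftable component of a closed surface are both rational.
For closed surfaces, the least degree of a parametrization with rational matrix generators is exactly two, for $\PSLC$ and for $\SLC$.
The twisted $\SLC$-character variety, of which the non-liftable component is a finite quotient, is not stably rational.
\end{abstract}

\maketitle

\section{Introduction}
Explicit coordinates are a basic tool in the study of representations of surface groups into $\PSLC$.
The familiar ones, of Fenchel-Nielsen or shear type, depend on choices of eigenvalues, and so they are multivalued on the character variety.
Our purpose is to find out how much of this ambiguity can be removed.

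Throughout, $S$ is a compact connected oriented surface of genus $g$ with $b$ boundary circles, and $m=2g-2+b$ is positive.
We write $X_{PSL}(S)$ for its $\PSLC$-character variety, which has dimension $3m$.
Given a pants decomposition, Kabaya \cite[Theorem 7.1]{kabaya} parametrized the representations which lift to $\SLC$, are irreducible on every pair of pants, and have two fixed points on every pants curve.
His matrix generators are rational functions of eigenvalue and twist parameters.
For closed $S$, the map from the parameter space to $X_{PSL}(S)$ has degree $2^{4g-3}$, and its $\SLC$ version \cite[Theorem 7.2]{kabaya} has degree $2^{3g-3}$.

The existence of pants decompositions adapted to a given representation was studied by Gallo, Kapovich and Marden \cite{GKM} and by Detcherry, Le Fils and Santharoubane \cite{DLS}.
Bertola, Korotkin and Pillet \cite{BKP} found log-canonical coordinates for closed surfaces which require an eigenvalue along only one curve.
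Chekhov and Shapiro \cite{CS} found cluster coordinates in genus two.
On the algebraic side, Rapinchuk, Benyash-Krivetz and Chernousov \cite{RBC} proved that the variety of $\mathrm{GL}(n,\C)$-representations of a closed surface group, before dividing by conjugation, is rational.

We shall construct charts of degree one around every point of $X_{PSL}(S)$, with no condition on the representation (Theorem \ref{thm:main}).
An irreducible representation with centralizer $Z$ has a Zariski neighborhood isomorphic to a Zariski neighborhood of the origin in $\C^{3m}/Z$, where $Z$ acts by changes of signs.
In particular each component of $X_{PSL}(S)$, liftable or not, is rational over $\mathbb{Q}$ (Theorem \ref{thm:irreducible}).
Rationality is classical when $S$ has boundary, so the closed case is the main one.
Around a reducible representation of a closed surface group, the chart is an open subset of the quotient of a quadratic cone.
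At the trivial representation, this shows that the local model of Goldman and Millson \cite{GM} is valid in the Zariski topology.

The method is to solve the surface relation on a single handle, as in \cite{RBC}.
We do this in a way which is compatible with conjugation: a suitably normalized pair in $\PSLC$ is a rational function of its commutator, and the normalization is unique up to a group of order four.

Two natural strengthenings turn out to be false for closed surfaces.
First, one cannot have degree one and rational matrix generators at the same time.
The degree of a parametrization by matrices is always even, and we attain degree two for both $\PSLC$ and $\SLC$ (Theorem \ref{thm:matrices}).
Second, rationality does not pass from the non-liftable component to the twisted character variety
\[
X^-=\{(A_i,B_i)\in\SLC^{2g}\mid [A_1,B_1]\cdots[A_g,B_g]=-1\}\git\PSLC .
\]
For a subgroup $H\subset H^1(S;\Z/2\Z)$, we show that $X^-/H$ is rational if the cup product is nonzero on $H$, and is not even stably rational otherwise (Theorem \ref{thm:quotients}).
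The failure of stable rationality extends to the twisted $\SL(n,\C)$-character varieties for every prime power $n$ (Theorem \ref{thm:SLn}).
The obstruction is that of Artin and Mumford \cite{AM}, applied to the tautological Azumaya algebra.
For knot groups, the ramification of this algebra was studied in \cite{CRS}.
We do not decide whether the untwisted $\SLC$-character variety is rational when $g\geq3$.

Section \ref{sec:basic} fixes notation, and Section \ref{sec:torus} treats a single handle.
The charts are built in Sections \ref{sec:irreducible} and \ref{sec:reducible}.
Section \ref{sec:brauer} contains the obstruction, Section \ref{sec:matrices} the matrix generators, and Section \ref{sec:example} the example of genus two.

\section{Basic facts}
\label{sec:basic}

\subsection{Traceless matrices}
We write $G=\PSLC=\mathrm{PGL}(2,\C)$ and represent its elements by invertible matrices up to scalars.
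The commutator $[A,B]=ABA^{-1}B^{-1}$ of $A,B\in G$ does not depend on these scalars, and \emph{we always regard it as an element of $\SLC$}.
Put
\[
\bi=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\bj=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\bk=\bi\bj .
\]
These matrices span the space $\fg$ of traceless matrices.
Let $\ft=\C\bi$ and $\ft^\perp=\C\bj+\C\bk$.
Let $T\subset G$ be the diagonal subgroup, $N$ its normalizer, and $V=\{1,\bi,\bj,\bk\}\subset G$, so that $V\cong(\Z/2\Z)^2$.
These groups act by conjugation.

For $x,y\in\fg$ we have $xy=\langle x,y\rangle+x\times y$, where
\[
\langle x,y\rangle=\tfrac12\tr(xy),\qquad x\times y=\tfrac12(xy-yx).
\]
For $\Lambda\in\mathrm{GL}(\fg)$, let $\Lambda^\vee$ be the inverse of the adjoint of $\Lambda$.
Since $\langle x\times y,z\rangle$ is a volume form on $\fg$,
\begin{equation}
\label{eq:cross}
\Lambda(x\times y)=(\det\Lambda)\,\Lambda^\vee x\times\Lambda^\vee y .
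\end{equation}
The Cayley transform $c(W)=(W-1)(W+1)^{-1}$ is an equivariant isomorphism from $\{W\in\SLC\mid \tr W\neq-2\}$ onto $\{z\in\fg\mid\langle z,z\rangle\neq1\}$.

\subsection{Character varieties}
\label{subsec:char}
By definition $X_{PSL}(S)=\mathrm{Hom}(\pi_1(S),G)\git G$.
Varieties are reduced, and open sets are Zariski open.
A representation into $G$ is \emph{irreducible} if it fixes no point of $\C P^1$.
The irreducible representations are the stable points, so the orbit space of an invariant open set of them is open in $X_{PSL}(S)$.
The remaining points of $X_{PSL}(S)$ come from representations into $T$.
See \cite{sikora} for these facts.

In an affine $G$-variety, the orbit of a $T$-fixed point is closed.
An invariant neighborhood of a closed orbit contains one of the form $\{f\neq0\}$ with $f$ invariant.
Hence an equivariant isomorphism between invariant open sets of affine $G$-varieties, matching two closed orbits, induces an isomorphism between neighborhoods of their images in the quotients.

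Suppose that $S$ is closed.
We call generators $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(S)$ \emph{standard} if they come from the usual system of simple loops, with relation $\prod[a_i,b_i]=1$.
Every symplectic basis of $H_1(S;\Z)$ or of $H_1(S;\Z/2\Z)$ is induced by standard generators \cite[Chapter 6]{FM}.
For $n\geq2$ and $\zeta^n=1$, let
\[
R_\zeta=\Bigl\{(A_i,B_i)\in\SL(n,\C)^{2g}\Bigm|\prod_{i=1}^g[A_i,B_i]=\zeta\Bigr\},\qquad
X_\zeta=R_\zeta\git\mathrm{PGL}(n,\C).
\]
The product of commutators is a submersion at irreducible tuples \cite{goldman}.
So these tuples form a principal $\mathrm{PGL}(n,\C)$-bundle over a smooth open subset $X_\zeta^\circ\subset X_\zeta$.
We recall the proof of the following known fact.

\begin{lemma}
\label{lem:irreducible_variety}
The variety $R_\zeta$ is irreducible of dimension $d=(2g-1)(n^2-1)$.
\end{lemma}
\begin{proof}
Every component has dimension at least $d$.
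By the formula of Frobenius, the number of points over a finite field $\mathbb{F}_q$ containing $\zeta$ is
\[
|\SL(n,\mathbb{F}_q)|^{2g-1}\sum_\chi\chi(\zeta)\chi(1)^{1-2g},
\]
where $\chi$ runs over the irreducible characters.
The sum tends to $1$ as $q\to\infty$, because $\sum_{\chi\neq1}\chi(1)^{-2}\to0$ \cite[Theorem 1.1]{LS}.
By the Lang-Weil estimate there is exactly one component of dimension $d$ and none of larger dimension.
\end{proof}

For $n=2$ and $\zeta=\pm1$ we write $R^\pm$ and $X^\pm$.
Thus $X^+$ is the $\SLC$-character variety.
The group $H^1(S;\Z/2\Z)$ acts by changing the signs of the matrices, and $X_{PSL}(S)$ is the disjoint union of the two quotients
\[
X^\pm_{PSL}=X^\pm/H^1(S;\Z/2\Z).
\]
These are the liftable and the non-liftable component.
Commutators of upper triangular matrices are unipotent, so every point of $X^-_{PSL}$ is irreducible.

\section{Representations of the fundamental group of a one-holed torus}
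\label{sec:torus}
Let $\Omega\subset G^2$ be the open set of pairs $(A,B)$ such that $A$ has exactly two fixed points and $B$ fixes neither of them.
Let $\Sigma\subset\Omega$ consist of the pairs
\begin{equation}
\label{eq:slice}
A=\begin{pmatrix}\alpha&0\\0&1\end{pmatrix},\quad
B=\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix}
\qquad(\alpha\neq0,1,\quad\beta\gamma\neq1),
\end{equation}
and put
\[
O=\Bigl\{W=\begin{pmatrix}p&q\\r&s\end{pmatrix}\in\SLC\Bigm| p\neq1,\ s\neq1,\ p+s\neq2\Bigr\}.
\]
Both $\Sigma$ and $O$ are invariant under $V$.

\begin{proposition}
\label{prop:handle}
Conjugation gives an isomorphism $G\times^V\Sigma\to\Omega$.
The commutator is a $V$-equivariant isomorphism $\Sigma\to O$, with inverse
\begin{equation}
\label{eq:inverse}
A(W)=\begin{pmatrix}1-p&0\\0&s-1\end{pmatrix},\qquad
B(W)=\begin{pmatrix}q/(1-p)&1\\1&r/(1-s)\end{pmatrix}.
\end{equation}
\end{proposition}
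\begin{proof}
Let $(A,B)\in\Omega$ and diagonalize $A$.
The off-diagonal entries of $B$ are then nonzero, and conjugation by an element of $T$ makes them equal.
Suppose that $h\in G$ carries one point of $\Sigma$ to another.
Then $h\in N$, and after multiplying by $\bj$ if necessary, $h=\diag(u,1)$.
The off-diagonal entries remain equal only if $u^2=1$, so $h\in V$.
Therefore $G\times^V\Sigma\to\Omega$ is a bijective morphism of smooth irreducible complex varieties, hence an isomorphism.

For the pair (\ref{eq:slice}), the entries of $[A,B]$ satisfy
\begin{equation}
\label{eq:entries}
1-p=\frac{\alpha-1}{\beta\gamma-1},\quad
1-s=\frac{\alpha^{-1}-1}{\beta\gamma-1},\quad
q=\beta(1-p),\quad r=\gamma(1-s).
\end{equation}
Thus $[A,B]\in O$, and (\ref{eq:inverse}) recovers the pair.
Conversely, let $W\in O$ and read off $\alpha,\beta,\gamma$ from (\ref{eq:inverse}).
Using $qr=ps-1$, we find
\[
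\alpha-1=\frac{p+s-2}{1-s}\neq0,\qquad
\beta\gamma-1=\frac{p+s-2}{(1-p)(1-s)}\neq0 .
\]
So the pair lies in $\Sigma$ and satisfies (\ref{eq:entries}).
\end{proof}

\section{Irreducible representations}
\label{sec:irreducible}

\subsection{Choice of a handle}
Statements close to the next lemma appear in \cite{GKM} and \cite{DLS}.
The following argument treats all irreducible representations at once.

\begin{lemma}
\label{lem:choice}
Let $\rho:\pi_1(S)\to G$ be irreducible.
There are standard generators if $b=0$, and free generators if $b>0$, whose first two members $a_1,b_1$ satisfy $(\rho(a_1),\rho(b_1))\in\Omega$.
\end{lemma}
\begin{proof}
Call a pair of elements of $\pi_1(S)$ \emph{admissible} if it is part of a free basis (for $b>0$), or is represented by simple loops meeting only at the base point and crossing there (for $b=0$).
There is a generating set in which every pair is admissible.
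For $b=0$, view $S$ as a $4g$-gon with opposite sides identified, and take the segments through the center which join midpoints of opposite sides.

We first find an admissible pair on which $\rho$ is irreducible.
Suppose that no pair of these generators will do.
Then the fixed point sets of their nontrivial images have at most two elements, meet pairwise, and have no common point.
So there are three generators $\gamma_1,\gamma_2,\gamma_3$ whose images $M_1,M_2,M_3$ have fixed point sets $\{p_2,p_3\}$, $\{p_3,p_1\}$, $\{p_1,p_2\}$, with the $p_i$ distinct.
Number them so that $M_2$ is not an involution, unless all three are.

After inverting $\gamma_1$ or $\gamma_3$ if necessary, the two pairs $(\gamma_1\gamma_2^{e},\gamma_3\gamma_2^{e})$, $e=\pm1$, are admissible.
This is clear for $b>0$.
For $b=0$, they are the images of $(\gamma_1,\gamma_3)$ under the left and right Dehn twists along a parallel copy of $\gamma_2$.

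Assume that $M_1M_2^e$ and $M_3M_2^e$ have a common fixed point $u_e$ for both values of $e$.
Then $u_e\neq p_2$, since $M_2$ moves $p_2$.
The nontrivial element $M_1M_3^{-1}$ fixes $p_2$ and $u_e$, so $u_1=u_{-1}$.
Call this point $u$.
Two distinct involutions with a common fixed point have parabolic product, so $M_1$ and $M_3$ are not both involutions.
By our numbering, $M_2^2\neq1$.
Now $M_2u=M_1^{-1}u=M_2^{-1}u$.
Hence $u$ is fixed by $M_2^2$, therefore by $M_2$, and then by $M_1$ and $M_3$.
This is a contradiction.

We have obtained an admissible pair with irreducible image $(A,B)$.
Lift it to $\SLC$.
If $A$, $B$, $AB$ and $AB^{-1}$ all had trace $\pm2$, we could arrange $\tr A=\tr B=2$.
Then $\tr AB+\tr AB^{-1}=4$ would give $\tr AB=2$ and so $\tr[A,B]=2$, contrary to irreducibility.
After a change of basis of the pair, we may therefore assume that $A$ has two fixed points, and then $(A,B)\in\Omega$.
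For $b=0$, this change is realized by a homeomorphism of the one-holed torus which is a regular neighborhood of the pair.
The classification of surfaces then extends the pair, suitably oriented, to standard generators.
\end{proof}

\subsection{Charts}
Fix generators as in Lemma \ref{lem:choice}.
Let $U\subset X_{PSL}(S)$ be the open set defined by $(\rho(a_1),\rho(b_1))\in\Omega$.
By Proposition \ref{prop:handle}, it is the quotient by $V$ of the variety of representations with $(\rho(a_1),\rho(b_1))\in\Sigma$.
If $b>0$, this says that $U\cong(\Sigma\times G^{m-1})/V$.

If $b=0$, let $P^\pm\subset G^m$ be the open set of tuples $(A_2,B_2,\dots,A_g,B_g)$ for which
\begin{equation}
\label{eq:W}
W=\pm\bigl([A_2,B_2]\cdots[A_g,B_g]\bigr)^{-1}
\end{equation}
lies in $O$.
It is not empty, because the commutator map is dominant.
The surface relation has the unique solution $(A_1,B_1)=(A(W),B(W))$ in $\Sigma$.
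Hence
\begin{equation}
\label{eq:chart}
U\cap X^\pm_{PSL}\cong P^\pm/V .
\end{equation}

\begin{theorem}
\label{thm:irreducible}
Let $\rho:\pi_1(S)\to\PSLC$ be irreducible.
Then $[\rho]$ has a neighborhood in $X_{PSL}(S)$ isomorphic to an open subset of $\fg^m/V$.
The centralizer of $\rho$ is conjugate to a subgroup $Z\subset V$, and a neighborhood of $[\rho]$ is isomorphic to an open subset of $\fg^m/Z$, with $[\rho]$ going to the origin.
Every component of $X_{PSL}(S)$ is rational over $\mathbb{Q}$.
\end{theorem}
\begin{proof}
For $v\in V$, the map $x\mapsto v(1+x)$ identifies an open subset of $\fg$ with $\{A\in G\mid\tr(v^{-1}A)\neq0\}$.
It is $V$-equivariant since $V$ is abelian, and the four sets so obtained cover $G$.
Also $\Sigma$ embeds equivariantly as an open subset of $\fg$, by
\[
(x_1+\bi,\ x_2+x_3\bi+\bj)\longmapsto x_1\bi+x_2\bj+x_3\bk .
\]
Together with Lemma \ref{lem:choice} and the description of $U$, this proves the first assertion.
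It also shows that the centralizer is conjugate to the stabilizer $Z\subset V$ of the corresponding point $\xi\in\fg^m$.

In the coordinates $u_1,\dots,u_{3m}$ given by the basis $\bi,\bj,\bk$, the group $V$ acts by characters.
The characters of the coordinates which do not vanish at $\xi$ generate the dual of $V/Z$.
Choose among these coordinates $u_1,\dots,u_k$ $(k\leq2)$ whose characters form a basis of that dual, and write $V=Z\times Z'$.
For $j>k$ there is a unique squarefree monomial $\mu_j$ in $u_1,\dots,u_k$ such that $\mu_ju_j$ is $Z'$-invariant.
The functions
\begin{equation}
\label{eq:coordinates}
u_1^2,\ \dots,\ u_k^2,\ \mu_{k+1}u_{k+1},\ \dots,\ \mu_{3m}u_{3m}
\end{equation}
identify $\{u_1\cdots u_k\neq0\}/Z'$ with $(\C^*)^k\times\C^{3m-k}$.
The group $Z$ acts on them as it does on the $u_j$, and it fixes the image of $\xi$.
A translation now gives the second assertion.

Taking $Z=1$, we see that each component is rational.
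The birational map given by (\ref{eq:inverse}) and (\ref{eq:coordinates}) has rational coefficients.
\end{proof}

\section{Reducible representations}
\label{sec:reducible}
Besides $\mathcal{M}_V=\fg^m/V$ we need two more models.
For $b=0$ they are
\begin{align*}
\mathcal{M}_G&=\Bigl\{(x_i,y_i)_{1\leq i\leq g}\in\fg^{2g}\Bigm|\sum_{i=1}^g x_i\times y_i=0\Bigr\}\git G,\\
\mathcal{M}_N&=\Bigl(\ft^2\times\Bigl\{(x_i,y_i)_{2\leq i\leq g}\in\fg^{2g-2}\Bigm|\sum_{i=2}^g x_i\times y_i\in\ft^\perp\Bigr\}\Bigr)\git N .
\end{align*}
For $b>0$ we put $\mathcal{M}_G=\fg^{m+1}\git G$ and $\mathcal{M}_N=(\ft\times\fg^m)\git N$.
In the closed case we first turn each commutator into a cross product, and then turn the product of the commutators into a sum.

\subsection{One commutator}

\begin{lemma}
\label{lem:one}
Let $A_0,B_0\in T$ with $\tr A_0\neq0$.
\begin{enumerate}
\item If $\tr A_0B_0\neq0$, an invariant neighborhood of $(A_0,B_0)$ in $G^2$ has an equivariant open embedding $(A,B)\mapsto(x,y)$ into $\fg^2$ such that $c([A,B])=x\times y$.
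\item If $\tr A_0B_0=0$, an invariant neighborhood has the form $G\times^N\Sigma'$, where $\Sigma'$ contains $(A_0,B_0)$ and has an $N$-equivariant open embedding into $\ft^2\times\ft^\perp$ whose last component is $c([A,B])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A=1+w$ and $\frac12(AB+BA)=t+y$, with $w,y\in\fg$ and $t\in\C$.
The linear map $B\mapsto t+y$ has determinant $\det A\neq0$.
So we may use $w$ and the projective class of $t+y$ as coordinates.
The traceless part of $B$ differs from $y$ by a multiple of $w$, whence $\frac12(AB-BA)=w\times y$.
The open set where $t+y$ is invertible contains $(A_0,B_0)$, and on it
\[
c([A,B])=(AB-BA)(AB+BA)^{-1}=(w\times y)(t+y)^{-1}.
\]

In case (1) we normalize $t=1$.
Since $(w\times y)y=(w\times y)\times y$, the right hand side equals $x\times y$, where
\[
x=\frac{w-w\times y}{1-\langle y,y\rangle}.
\]
The linear map $w\mapsto w-w\times y$ has determinant $1-\langle y,y\rangle=\det(1+y)\neq0$.
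Hence $(x,y)$ are coordinates.

In case (2) we restrict to $\langle y,y\rangle\neq0$.
The non-isotropic lines of $\fg$ form the homogeneous space $G/N$.
So our neighborhood is $G\times^N\Sigma'$, where $\Sigma'$ is defined by $y\in\ft$.
On $\Sigma'$ we normalize $y=\bi$, and we write $w=w_1+w_2$ with $w_1\in\ft$ and $w_2\in\ft^\perp$.
The required coordinates are $w_1$, $t\bi$ and $c([A,B])=w_2\bi(t+\bi)^{-1}$.
\end{proof}

\subsection{The product of the commutators}
For $z=(z_1,\dots,z_g)\in\fg^g$, put $W_i=c^{-1}(z_i)$ and
\[
z_i'=c(W_1\cdots W_i)-c(W_1\cdots W_{i-1}).
\]
Then $z_1'=z_1$, and $W_1\cdots W_g=1$ if and only if $\sum z_i'=0$.

\begin{lemma}
\label{lem:product}
On an invariant neighborhood $\mathcal{U}$ of $0\in\fg^g$, the map $z\mapsto z'$ is an open embedding, and there are equivariant morphisms $\Lambda_i:\mathcal{U}\to\mathrm{GL}(\fg)$ with $z_i'=\Lambda_i(z)z_i$.
\end{lemma}
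\begin{proof}
The map is equivariant and fixes $0$.
It has a rational inverse, regular at $0$, because $W_1\cdots W_i=c^{-1}(z_1'+\dots+z_i')$.
So it is an open embedding on an invariant affine neighborhood $\mathcal{U}$ of $0$.
Since $z_i'$ vanishes on $\{z_i=0\}$, there is a morphism $\Lambda_i:\mathcal{U}\to\mathrm{End}(\fg)$ with $z_i'=\Lambda_i(z)z_i$.
The Reynolds operator makes $\Lambda_i$ equivariant and preserves this equation.
The differential of $z\mapsto z'$ at $0$ is the identity, so $\Lambda_i(0)=1$.
We finish by removing the zeros of the invariant functions $\det\Lambda_i$.
\end{proof}

\subsection{The atlas}
We can now prove our main result.

\begin{theorem}
\label{thm:main}
The character variety $X_{PSL}(S)$ is a finite union of Zariski open sets, each isomorphic to a Zariski open subset of $\mathcal{M}_V$, $\mathcal{M}_N$ or $\mathcal{M}_G$.
One of these charts sends the trivial representation to the origin of $\mathcal{M}_G$.
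\end{theorem}
\begin{proof}
By Theorem \ref{thm:irreducible} and quasi-compactness, it is enough to find a chart around $\rho=\diag(\chi,1)$, where $\chi:H_1(S;\Z)\to\C^*$ is a homomorphism.
Note that $\tr\rho(\gamma)=0$ exactly when $\chi(\gamma)=-1$.

Let $b>0$.
After Nielsen moves, $\chi$ takes the value $-1$ on at most one free generator.
We write the images of the other generators as $1+x$ with $x\in\fg$.
If there is an exceptional generator, we conjugate its image to $t+\bi$, which reduces $G$ to $N$ as in Lemma \ref{lem:one}.
This gives a chart in $\mathcal{M}_G$ or $\mathcal{M}_N$.

Let $b=0$.
The homology of each handle has an oriented basis $(e,f)$ with $\chi(e)\neq-1$.
Replacing $f$ by $f+e$ if necessary, we also get $\chi(f)\neq-1$, unless $\chi$ has image $\{\pm1\}$ on that handle.
On the sum of these exceptional handles, $\chi$ is a class modulo $2$, and a symplectic change of basis makes it trivial on all of them but one.
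Taking $a_i=e$ and $a_i+b_i=f$ in homology, we obtain standard generators such that Lemma \ref{lem:one}(1) applies to the handles $2,\dots,g$, and either (1) or (2) applies to the first.

Suppose that (1) applies to all handles, as it does for the trivial representation.
We get coordinates $(x_i,y_i)$ on an invariant neighborhood of $\rho$ in $G^{2g}$, with $z_i=c([A_i,B_i])=x_i\times y_i$.
At $\rho$ we have $z=0$.
Where $z\in\mathcal{U}$, put
\begin{equation}
\label{eq:change}
x_i'=\bigl(\det\Lambda_i(z)\bigr)\Lambda_i(z)^\vee x_i,\qquad
y_i'=\Lambda_i(z)^\vee y_i .
\end{equation}
By (\ref{eq:cross}) we have $x_i'\times y_i'=z_i'$.
The map (\ref{eq:change}) is an isomorphism onto the open set where $(x_i'\times y_i')_i$ lies in the image of $\mathcal{U}$.
Indeed, from a point of that set we compute $z'$, then $z$, and then solve (\ref{eq:change}) for $x_i,y_i$.
By (\ref{eq:cross}) the solution satisfies $x_i\times y_i=z_i$.
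In the new coordinates the surface relation is $\sum x_i'\times y_i'=0$, which is the equation of $\mathcal{M}_G$.

If (2) applies to the first handle, we work $N$-equivariantly on $\Sigma'\times G^{2g-2}$, where $z_1\in\ft^\perp$ is itself a coordinate.
We apply (\ref{eq:change}) for $i\geq2$ only.
Since $z_1'=z_1$, this is an open embedding by the same argument.
The relation becomes $z_1+\sum_{i\geq2}x_i'\times y_i'=0$, and eliminating $z_1$ gives the equation of $\mathcal{M}_N$.

In every case $\rho$ and its image are fixed by $T$, so their orbits are closed.
By \S\ref{subsec:char}, the isomorphism descends to the quotients.
\end{proof}

\section{The Brauer class}
\label{sec:brauer}
For the rest of the paper $S$ is closed.

\subsection{Central simple algebras}
We use the following standard results, for fields containing $\C$.
\begin{itemize}
\item[(B1)] For a smooth irreducible variety $Y$, the map $\Br(Y)\to\Br(\C(Y))$ is injective \cite[Chapter 3]{CTS}.
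\item[(B2)] Call a class in $\Br(\C(Y))$ \emph{unramified} if its residue vanishes at every discrete valuation trivial on $\C$.
If $Y$ is stably rational, that is, if some $Y\times\C^k$ is rational, then every unramified class is zero \cite[Chapter 6]{CTS}.
\item[(B3)] If $F$ is the function field of the Severi-Brauer variety of a central simple $K$-algebra $D$, then $[D]$ generates the kernel of $\Br(K)\to\Br(F)$ (Amitsur; see \cite[Theorem 5.4.1]{GS}).
\item[(B4)] Let $D$ be a central division algebra of degree $n$ over a complete discretely valued field with residue field $k\supset\C$.
The valuation extends to $D$ by means of the reduced norm.
If the residue of $[D]$ has order $e$, then the residue division algebra $\overline{D}$ has dimension $n^2/e$ over $k$, and its center has degree $e$ over $k$ \cite[\S5]{JW}.
In particular, $\overline{D}$ is commutative if $e=n$.
\end{itemize}

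The principal bundle over $X^\circ_\zeta$ has an associated Azumaya algebra $\mathcal{D}$ of degree $n$.
The matrices $A_i,B_i$ descend to sections of $\mathcal{D}$ of reduced norm one, with $\prod[A_i,B_i]=\zeta$.
Conversely, a central simple $F$-algebra of degree $n$ generated by such elements is the fiber of $\mathcal{D}$ at an $F$-point of $X^\circ_\zeta$.

\begin{proposition}
\label{prop:order}
The class of $\mathcal{D}$ has order $n$ in $\Br(\C(X_\zeta))$.
\end{proposition}
\begin{proof}
The order divides $n$.
By (B1), it suffices to find a point of $X^\circ_\zeta$, over some field, at which the fiber has order $n$.
Putting $A_i=B_i=1$ for $i\geq3$, we may assume that $g=2$.

Call an element of determinant or reduced norm one \emph{generic} if its eigenvalues are distinct and no nonempty proper subset of them has product $1$.
A pair with generic commutator is absolutely irreducible, since the commutator has determinant one on any invariant subspace.

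Let $Y$ be the smooth variety of conjugacy classes of irreducible pairs in $\SL(n,\C)$.
Let $Y_2\subset Y\times Y$ be the locus where the two commutators $W_1,W_2$ are generic, and $W_1$ and $\zeta W_2^{-1}$ have the same characteristic polynomial.
On each factor this polynomial is a submersion to $\C^{n-1}$, so $Y_2$ is smooth.
Since $Y_2$ is the image of an open subset of $R_\zeta$, it is irreducible by Lemma \ref{lem:irreducible_variety}.
The two factors give Azumaya algebras $\mathcal{D}_1,\mathcal{D}_2$ on $Y_2$.

We claim that their classes generate a subgroup $(\Z/n\Z)^2$ of $\Br(Y_2)$.
Let $\Delta$ be the symbol algebra $(s,t)_n$ over $E=\C(s,t)$, whose class has order $n$.
The $E$-points of the connected reductive group $\SL(1,\Delta)$ are Zariski dense, and its commutator map is dominant.
So it contains a pair whose commutator $W_1$ is generic, with $\zeta W_1^{-1}$ generic as well.
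Let $W_2\in\SL(n,E)$ be the companion matrix of the reduced characteristic polynomial of $\zeta W_1^{-1}$.
Over an infinite field $E$, every non-scalar element of $\SL(n,E)$ is a commutator in $\SL(n,E)$ \cite{thompson}.
We thus obtain an $E$-point of $Y_2$ at which $\mathcal{D}_1$ is $\Delta$ and $\mathcal{D}_2$ is split.
Exchanging the two factors gives another point, and the claim follows.

Let $K=\C(Y_2)$, and let $F$ be the function field of the Severi-Brauer variety of $\mathcal{D}_1\otimes\mathcal{D}_2^{\mathrm{op}}$ over $K$.
Over $F$ both algebras become isomorphic to one algebra $D$.
By the claim, (B1) and (B3), the class of $D$ has order $n$.
The elements $W_1$ and $\zeta W_2^{-1}$ of $D$ have the same separable characteristic polynomial.
So the linear space of elements intertwining them contains an invertible element over $\overline{F}$, and hence over the infinite field $F$.
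After conjugating the second pair we have $W_1W_2=\zeta$, which gives the required point.
\end{proof}

\subsection{Twisted character varieties}

\begin{theorem}
\label{thm:SLn}
Let $g\geq2$, let $n$ be a power of a prime $p$, and let $\zeta\neq1$ be an $n$-th root of unity.
Then $X_\zeta$ is not stably rational.
\end{theorem}
\begin{proof}
The class $(n/p)[\mathcal{D}]$ is nonzero by Proposition \ref{prop:order}.
By (B2), it is enough to show that it is unramified.
If it had a nonzero residue at some valuation, the residue of $[\mathcal{D}]$ would have order $n$.
Over the completion, $\mathcal{D}$ would then be a division algebra, with commutative residue algebra by (B4).
The $A_i$ and $B_i$ have reduced norm one, so they are units of the valuation ring.
Reducing $\prod[A_i,B_i]=\zeta$ modulo the maximal ideal gives $\zeta=1$, a contradiction.
\end{proof}

For $n=2$ we can say exactly where rationality is lost between $X^-_{PSL}$ and $X^-$.

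\begin{theorem}
\label{thm:quotients}
Let $H$ be a subgroup of $H^1(S;\Z/2\Z)$.
If the cup product is not identically zero on $H$, then $X^+/H$ and $X^-/H$ are rational.
If it is identically zero, then $X^-/H$ is not stably rational.
\end{theorem}
\begin{proof}
In the first case we can choose standard generators so that $H=H_1\times H'$, where $H_1$ consists of all sign changes of $A_1,B_1$, and $H'$ fixes $A_1,B_1$.
The proof of (\ref{eq:chart}) shows that $X^\pm/H$ is birational to $(\SLC^m/H')/V$.
Automorphisms of the free group of rank $m$ induce all of $\mathrm{GL}(m,\Z/2\Z)$, so $\SLC^m/H'$ is equivariantly isomorphic to $G^k\times\SLC^{m-k}$ for some $k$.
Each factor is equivariantly birational to $\fg$, by $x\mapsto1+x$ or by the Cayley transform.
Hence $X^\pm/H$ is birational to $\fg^m/V$, which is rational.

In the second case we can choose standard generators so that $H$ fixes every $A_i$.
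By (\ref{eq:chart}), a general representation has trivial centralizer in $G$.
So $R^-/H\to X^-/H$ is generically a principal $G$-bundle, and it defines a quaternion algebra $D$ over $F=\C(X^-/H)$.
This algebra is not split, because it pulls back to $\mathcal{D}$.
The $A_i$ descend to elements of $D$ of reduced norm one.
The $B_i$ descend to $F$-points of $\mathrm{PGL}(1,D)$, which lift to $D^*$ by Hilbert's Theorem 90.
They satisfy $\prod[A_i,B_i]=-1$.

Suppose that $D$ ramifies at a valuation with residue field $k\supset\C$.
Its completion is a division algebra $(u,\pi)$, with $u$ a unit and $\pi$ a uniformizer.
The residue algebra is the quadratic field extension $\ell=k(\sqrt{\bar u})$, and on units the reduced norm reduces to $N_{\ell/k}$.
Thus the residue $\alpha_i$ of $A_i$ has norm one.
Conjugation by $B_i$ induces a $k$-automorphism of $\ell$, which sends $\alpha_i$ to $\alpha_i^{\pm1}$.
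Hence $[A_i,B_i]$ reduces to $1$ or to $\alpha_i^2$.
It follows that $-1=\alpha^2$ for some $\alpha\in\ell$ of norm one.
But then $\alpha=\pm\sqrt{-1}$ lies in $k$ and has norm $-1$.
This contradiction shows that $D$ is unramified, and (B2) applies.
\end{proof}

Although the non-liftable component is rational, none of its charts can be a whole torus.

\begin{corollary}
No Zariski open subset of $X^-_{PSL}$ is isomorphic to $(\C^*)^{6g-6}$.
\end{corollary}
\begin{proof}
No element of $V$ acts on $\fg^m$ as a reflection, so $\fg^m/Z$ is singular at the origin when $Z\neq1$.
By Theorem \ref{thm:irreducible}, all points of an open torus would have trivial centralizer.
Then $H^1(S;\Z/2\Z)$ would act freely on its preimage in $X^-$.
This preimage would be a connected finite \'etale cover of a torus, and so a torus.
This contradicts Theorem \ref{thm:SLn}.
\end{proof}

\section{Matrix generators}
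\label{sec:matrices}
Let $X$ be one of the four varieties $X^\pm$, $X^\pm_{PSL}$.
A \emph{matrix parametrization} of $X$ is a rational map from $\C^{6g-6}$ to the corresponding variety of tuples $(A_i,B_i)$ which induces a dominant map to $X$.
Its \emph{degree} is the degree of the induced map.

\subsection{$\PSLC$ representations}
Take as parameters $t\in\C^*$, a matrix $A_2=\begin{pmatrix}1&1\\ *&*\end{pmatrix}$, and arbitrary $B_2,A_3,\dots,B_g\in G$.
Define $W$ by (\ref{eq:W}), and put
\[
A_1=A(W),\qquad B_1=B(W)\diag(t,1).
\]
A general representation has exactly two conjugates in which $A_1$ is diagonal and $A_2$ has the above shape, one for each ordering of the fixed points of $A_1$.
Each of them comes from a unique value of the parameters.
Indeed, conjugation by $T$ does not change the diagonal entries of $W$, so $A_1=A(W)$ by Proposition \ref{prop:handle}.
Then the matrix $B(W)^{-1}B_1$ commutes with the matrix $A_1$ and is diagonal.
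So this parametrization of $X^\pm_{PSL}$ has degree two.

\subsection{$\SLC$ representations}
As in \cite{BKP}, we choose an eigenvalue along a single curve.
Let $e_1,e_2$ be the standard basis of $\C^2$, and write $|u,v|$ for the determinant of two column vectors.
The $6g-6$ parameters are
\[
\lambda,t\in\C^*,\qquad u_1,u_3\in\C^2,\qquad A_3,B_3,\dots,A_g,B_g\in\SLC .
\]
They form a rational variety $\mathcal{P}$.
Put $w=\lambda^{-2}e_1+e_2$ and
\[
u_0=\pm[A_3,B_3]\cdots[A_g,B_g]\,w,\qquad
u_2=\frac{|u_1,e_1|\,u_1+|u_0,u_3|\,u_3}{|u_1,u_3|}.
\]
Then $|u_2,u_3|=|u_1,e_1|$ and $|u_1,u_2|=|u_0,u_3|$, so the matrices
\[
A_2=(u_1\ e_1)(u_2\ u_3)^{-1},\qquad B_2=(u_0\ u_3)(u_1\ u_2)^{-1}
\]
have determinant one.
They satisfy $[A_2,B_2]u_0=e_1$, which means that the matrix $W$ of (\ref{eq:W}) sends $e_1$ to $w$.
Put
\[
A_1=\begin{pmatrix}\lambda^{-1}&0\\ \lambda&\lambda\end{pmatrix}.
\]
Then $A_1e_2=\lambda e_2$ and $W^{-1}A_1e_1=\lambda e_1$.
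For $\lambda\neq\pm1$ there is a unique $B_1\in\SLC$ which sends $e_2$ to $te_1$, and the $\lambda^{-1}$-eigenline of $A_1$ to that of $W^{-1}A_1$.
It is a rational function of the parameters, and $B_1A_1B_1^{-1}=W^{-1}A_1$.
Thus $[A_1,B_1]=W$, and we have a point of $R^\pm$.

Given a conjugate of this point and the eigenvalue $\lambda$, we can recover the basis $e_1,e_2$ up to a common scalar.
Indeed, $e_2$ is a $\lambda$-eigenvector of $A_1$, the vector $e_1$ is proportional to $B_1e_2$, and the lower left entry of $A_1$ fixes their ratio.
We then recover $t$, $u_1=B_2^{-1}u_0$ and $u_3=A_2^{-1}e_1$.
So the map $G\times\mathcal{P}\dashrightarrow R^\pm$ is at most two-to-one.
Both sides have dimension $6g-3$, and by Lemma \ref{lem:irreducible_variety} the map is dominant.
We have obtained a matrix parametrization of $X^\pm$ of degree at most two.

\begin{theorem}
\label{thm:matrices}
For every $g\geq2$, each of $X^+$, $X^-$, $X^+_{PSL}$ and $X^-_{PSL}$ has a matrix parametrization of degree two.
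Every matrix parametrization of these varieties has even degree.
\end{theorem}
\begin{proof}
In view of the two constructions, it remains to prove the last statement.
Over the generic point of $X$, the tuples form a principal $G$-bundle.
Its quaternion algebra $D$ is not split, by Proposition \ref{prop:order}.
A matrix parametrization of degree $d$ gives a section of this bundle over an extension of $\C(X)$ of degree $d$.
That extension splits $D$, so $d$ is even.
\end{proof}

\section{Example: closed surface of genus two}
\label{sec:example}

\subsection{$\PSLC$ representations}
Put
\[
A_2=1+x_1\bi+x_2\bj+x_3\bk,\qquad B_2=1+y_1\bi+y_2\bj+y_3\bk ,
\]
and define $A_1,B_1$ by (\ref{eq:inverse}) with $W=\pm[B_2,A_2]$.
By (\ref{eq:coordinates}), the six functions
\[
x_1^2,\quad x_2^2,\quad x_1x_2x_3,\quad x_1y_1,\quad x_2y_2,\quad x_1x_2y_3
\]
generate the function field of $X^\pm_{PSL}$.
For the negative sign, the point where all $x_i$ and $y_i$ vanish lies in the chart (\ref{eq:chart}).
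It is the representation $(A_1,B_1,A_2,B_2)=(\bi,\bj,1,1)$, whose centralizer is $V$.

\subsection{$\SLC$ representations}
In genus two, $X^+$ is also rational (compare \cite{CS}).
View $S$ as the double of a pair of pants.
A representation then consists of matrices in $\SLC$ with
\[
M_1M_2M_3=1,\qquad (B_1M_1B_1^{-1})(B_2M_2B_2^{-1})M_3=1 .
\]
For general traces $t_i=\tr M_i$, a triple with product $1$ is irreducible and is determined up to conjugation by these traces.
So the second triple is conjugate to the first by a matrix $Z_3$, unique up to a scalar.
Put $Z_i=B_i^{-1}Z_3$ for $i=1,2$.
Each $Z_i$ commutes with $M_i$, so $Z_i=\alpha_i+\beta_iM_i$.
The only remaining condition is that
\[
\det Z_i=\alpha_i^2+t_i\alpha_i\beta_i+\beta_i^2
\]
is nonzero and independent of $i$.
This determines $t_1$ and $t_2$ as rational functions of $t_3$ and $[\alpha_1:\beta_1:\dots:\alpha_3:\beta_3]$.
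Hence $X^+$ is birational to $\C\times\C P^5$, while $X^-$ is not stably rational by Theorem \ref{thm:SLn}.

\begin{remark}
For $X^-$, the two pairs of pants have boundary traces $(t_1,t_2,\pm t_3)$, and they become reducible along two different Cayley cubics.
This should be compared with the fourfold of Hassett, Pirutka and Tschinkel, viewed as a conic bundle in \cite[\S3]{ABBP}, which also carries a nonzero unramified Brauer class.
\end{remark}

\end{document}
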